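# Viscous Cross-Over Scales in Navier-Stokes Turbulence: Rigorous Bounds and an Exact Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length $\eta_n(R)$ at which an $n$th order velocity correlation of overall size $R$ turns viscous has been predicted to scale as $R^{x_n}$. The support for this has been phenomenological and experimental, and the data have been disputed. We obtain three results from the Navier-Stokes equations, pressure included, with no closure and no fusion rule. First, at every order and Reynolds number the correlation of the dissipation with $n-2$ velocity differences is bounded above by the predicted power law. Second, if $\zeta_3=1$ and the mean dissipation does not vanish, the dissipation is carried by points whose local scaling exponent is $d\zeta_p/dp$ at $p=3$. It follows that $x_n$ is exact to first order in $n-2$, and that intermittency forces $\eta_3$ to depend on $R$. Third, a weighted four-thirds law holds across the entire cross-over. It shows that $x_n$ is also exact at the orders studied experimentally, provided one inertial range correlation function is scale invariant.

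---

The small scales of a turbulent flow are usually characterised through the velocity differences $\delta_R u=u(x+R)-u(x)$ and the structure functions

$$S_n(R)=\langle|\delta_Ru|^n\rangle .\tag{1}$$

Between a viscous length and the outer scale $L$ these follow power laws $R^{\zeta_n}$, and intermittency appears as curvature of the concave function $\zeta_n$ [1]. Once the exponents are curved, there is no reason for one viscous length to serve all correlation functions [2]. We first recall what is expected instead, and on what grounds.

The question arises already for the two-scale correlation

$$F_n(r;R)=\langle|\delta_ru|^2|\delta_Ru|^{n-2}\rangle ,\qquad r\ll R,\tag{2}$$

averaged over the direction of $r$. For $r$ in the inertial range, the fusion rules [3] give $F_n\sim S_2(r)S_n(R)/S_2(R)$. As $r\to0$, a Taylor expansion gives $F_n\simeq r^2E_n(R)/3\nu$, where

$$E_n(R)=\langle\varepsilon\,|\delta_Ru|^{n-2}\rangle ,\qquad \varepsilon=\nu|\nabla u|^2 .\tag{3}$$

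The two expressions meet at the length $\eta_n(R)$ given by

$$\Big(\frac{\eta_n(R)}{\eta_2}\Big)^{2-\zeta_2}=\frac{\bar\varepsilon\,S_n(R)}{E_n(R)\,S_2(R)},\tag{4}$$

where $\bar\varepsilon=\langle\varepsilon\rangle$ and $\eta_2$ is the cross-over length of $S_2$. We take (4) as the definition of $\eta_n$; it makes sense whether or not the fusion rules hold. L'vov and Procaccia [4] used those rules to estimate the terms of the statistical balance equations, and proposed

$$E_n(R)\sim\frac{S_{n+1}(R)}{R},\qquad \eta_n(R)\sim\eta_2\Big(\frac RL\Big)^{x_n},\qquad x_n=\frac{\zeta_n+1-\zeta_{n+1}-\zeta_2}{2-\zeta_2}.\tag{5}$$

Fairhall, L'vov and Procaccia [5] tested (5) in helium for $n=4,6,8$, using a one-dimensional version of $J_n=\langle\Delta u\cdot\delta_Ru\,|\delta_Ru|^{n-2}\rangle$. This quantity is tied to $E_n$ by the vector form of an identity in [6]. With $\phi(w)=|w|^n/n$, integration by parts gives $J_n+\Delta_RS_n/n=\langle\partial_iu\cdot\phi''(\delta_Ru)\,\partial_iu\rangle$, which lies between $E_n/\nu$ and $(n-1)E_n/\nu$.

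The data showed a trend toward (5), though not the scaling itself. Benzi *et al.* [6] then observed that the multifractal model reproduces (5), whereas generalised extended self-similarity gives $E_n\sim\bar\varepsilon S_n/S_2$ and hence an $R$-independent $\eta_n$. They concluded that the existing measurements could not decide between the two. For the Burgers equation the first relation in (5) follows from the structure function equations and has been checked numerically [7]. In an incompressible fluid those equations retain a pressure gradient term when $n>2$ [8].

The closest rigorous results are the local four-thirds and four-fifths laws [9], moment bounds on the energy flux [10], and the estimates of De Rosa, Drivas, Inversi and Isett on the regularity and dimension of the dissipation [11]. For a linear problem, a scalar in a frozen random flow, anomalous exponents have recently been established to leading order in a small parameter [12]. In [9,11] the dissipation is integrated against prescribed smooth functions, while the weight in (3) is rough and depends on the solution. We start from the same local energy balance, but test it against positive and negative powers of the velocity differences themselves, one scale at a time.

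We consider a stationary, homogeneous ensemble of solutions of

$$Du=-\nabla P+\nu\Delta u+f,\qquad \nabla\cdot u=\nabla\cdot f=0,\qquad D=\partial_t+u\cdot\nabla ,$$

in a periodic cube of side $L$. Isotropy is not needed. The solutions are taken to be smooth, with finite moments of all derivatives, so that $\langle Dh\rangle=\langle\nabla h\rangle=0$ for the fields $h$ met below. None of our constants depends on these moments.

The large separation will be smeared over lengths of order $R$. Let $K(y)\propto(1+|y|^2)^{-N}$ have unit integral, where $N$ is any sufficiently large number, and let $K_R(y)=R^{-3}K(y/R)$. Writing $q=n-2$, we put

$$[h]_R=\int K_R(y)h(y)\,dy,\qquad W_a(R)=[\,|\delta_yu|^a]_R^{1/a},\qquad \Phi_R=[\,|\delta_yu|^q]_R .\tag{6}$$

From now on $\Phi_R$ replaces $|\delta_Ru|^{n-2}$ in (2) and (3). The smearing changes a power law only by a constant factor.

We write $\|h\|_p=\langle|h|^p\rangle^{1/p}$, and use units in which $L$ and a large-scale velocity $U$ equal one, so that $\nu=1/{\rm Re}$. Our hypothesis at order $p$ is

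$${\rm H}_p:\qquad S_p(y)\le|y|^{\zeta_p}\ \text{ for all }y,\qquad \|f\|_{p/2}\le1,\qquad 0<\zeta_p<p/2 .\tag{7}$$

For a given flow this can always be arranged by the choice of $U$. Its physical content is that $U$ need not grow as the viscosity decreases. The constants $c,C$ below depend on the orders, the exponents, $N$ and the parameters fixed in each statement, but never on $\nu$, the separations or the flow.

**(I)** *Let $n>2$ be real, and assume ${\rm H}_{n+1}$ with $1<\zeta_{n+1}<n-1$. Then for all $\nu>0$ and $R\le1$,*

$$E_n(R)\le C\,R^{\zeta_{n+1}-1}.\tag{8}$$

**(II)** *Assume ${\rm H}_p$ for all $p$ near 3, with $\zeta_3=1$ and with a derivative $\zeta_3'\in(0,1)$ at $p=3$. Fix $0<q\le2$, $\alpha>0$ and $0<\gamma<3/4$. There is $\beta>0$ such that for $\nu^\gamma\le R\le1$,*

$$\Big\langle\varepsilon\;\mathbf 1\big\{W_q(R)\notin[R^{\zeta_3'+\alpha},R^{\zeta_3'-\alpha}]\big\}\Big\rangle\le CR^\beta .\tag{9}$$

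*If also $\bar\varepsilon\ge\varepsilon_0>0$, then for every $n>2$ there is $R_0>0$, independent of $\nu$, such that*

$$E_n(R)\ge\tfrac12\bar\varepsilon\,R^{(n-2)(\zeta_3'+\alpha)},\qquad \nu^\gamma\le R\le R_0 .\tag{10}$$

For the third result, let $T_n(\ell;R)=\langle(\hat\ell\cdot\delta_\ell u)|\delta_\ell u|^2\Phi_R\rangle$, averaged over the direction $\hat\ell$. Let $\chi_r(\ell)=-\frac{4\pi}3\ell^3\,dK_r/d\ell$, a probability density concentrated at $\ell\sim r$.

**(III)** *Let $n\ge4$, and assume ${\rm H}_{n+1}$ with $\sigma=\zeta_{n+1}/(n+1)\in(\frac14,\frac13]$. Then for all $\nu>0$ and $0<r\le R\le1$,*

$$\left|\int_0^\infty\frac{T_n(\ell;R)-2\nu\,\partial_\ell F_n(\ell;R)}{\ell}\,\chi_r(\ell)\,d\ell+\frac43E_n(R)\right|\le C\,R^{\zeta_{n+1}-1}\Big(\frac rR\Big)^{4\sigma-1}.\tag{11}$$

There is no lower limit on $r$ in (11), so one equation covers the viscous range, the inertial range and the cross-over between them.

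We begin the derivation with some kinematics. Up to a constant, $K$ majorises every rapidly decreasing function, and

$$|\nabla^jK_R|\le CR^{-j}K_R,\qquad K_R(y+z)\le CK_R(y)\ \ (|z|\le2R),\qquad K_\rho*K_\lambda\le CK_{\max(\rho,\lambda)} .\tag{12}$$

Choose a radial filter $g$ whose Fourier transform $\hat g(\xi)$ is smooth, equals 1 for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For a field $h$, set $\bar h_\lambda=g_\lambda*h$ and $h_\lambda=\bar h_\lambda-\bar h_{2\lambda}$. Apart from its spatial mean, $h$ is the sum of the shells $h_\lambda$ over $\lambda=\frac12,\frac14,\dots$.

Since $h_\lambda=g_{\lambda/2}*h_\lambda$, for $a\ge1$ we have $\|\nabla^jh_\lambda\|_a\le C\lambda^{-j}\|h_\lambda\|_a$. With the notation $M^a_\mu h=(K_\mu*|h|^a)^{1/a}$, we also have

$$|h_\lambda(x')|+\lambda|\nabla h_\lambda(x')|\le C\,M_\lambda^ah_\lambda(x),\qquad |x'-x|\le2\lambda .\tag{13}$$

Two pointwise inequalities follow. The first is

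$$\big(K_\rho*[\,|\delta_yh|^a]_R\big)^{1/a}\le C\sum_\lambda\min(1,R/\lambda)\sum_\mu M^a_\mu h_\lambda ,\tag{14}$$

where $\mu$ takes the two values $\max(\lambda,\rho)$ and $\max(\lambda,\rho,R)$, and $\rho=0$ means no convolution. By Minkowski's inequality and (12), it is enough to treat one shell with $\rho=0$. For $\lambda\le R$, use $|\delta_yh_\lambda|\le|h_\lambda(x)|+|h_\lambda(x+y)|$ and (13). For $\lambda>R$, use the gradient bound in (13) where $|y|\le\lambda$, and $K_R(y)\le C(R/\lambda)^{2N-3}K_\lambda(y)$ elsewhere.

The second is a local Bernstein inequality,

$$M^a_\mu h_\lambda\le C(\mu/\lambda)^{3/m-3/a}\,\big(K'_\mu*|h_\lambda|^m\big)^{1/m},\qquad 1\le m\le a,\quad\mu\ge\lambda .\tag{15}$$

Here $K'\propto K^{m/a}$ is our kernel with a smaller $N$, so every estimate below applies to it too. To prove (15), tile space with cubes of side $\lambda$ centred at $x+z_i$, and let $H_i$ be the maximum of $|h_\lambda|$ on the $i$th cube. The power $m/a$ is subadditive, so

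$$(K_\mu*|h_\lambda|^a)^{m/a}\le C\sum_i\big(\lambda^3K_\mu(z_i)\big)^{m/a}H_i^m\le C(\mu/\lambda)^{3-3m/a}\sum_i\lambda^3K'_\mu(z_i)H_i^m .$$

By (12) and (13), the last sum is at most $CK'_\mu*|h_\lambda|^m$.

Now assume ${\rm H}_p$ with $p>2$, and write $\zeta=\zeta_p$ and $\sigma=\zeta/p$. A pressure shell is $P_\lambda=\Gamma^{ij}_\lambda*(u_iu_j)$, where $\hat\Gamma^{ij}=-\xi_i\xi_j|\xi|^{-2}(\hat g(\xi)-\hat g(2\xi))$. This rapidly decreasing kernel annihilates constants and solenoidal fields, so $P_\lambda=\int\Gamma_\lambda^{ij}(y)\,\delta_yu_i\,\delta_yu_j\,dy$. Likewise $u_\lambda=\int(g_\lambda-g_{2\lambda})(y)\,\delta_yu\,dy$. Hence

$$\|u_\lambda\|_p\le C\lambda^\sigma,\qquad \|P_\lambda\|_{p/2}\le C\lambda^{2\sigma},\qquad \|\delta_yP\|_{p/2}\le C|y|^{2\sigma}.\tag{16}$$

The last bound comes from summing $\min(1,|y|/\lambda)\lambda^{2\sigma}$ over shells. It is the known doubling of regularity for the pressure [13].

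For any even kernel $G$, incompressibility gives the commutator formula

$$D(G*h)=G*Dh+\int\nabla G(z)\cdot\delta_zu\;h(x+z)\,dz ,\tag{17}$$

in which $h(x+z)$ may be replaced by $\delta_zh$ (compare [14]). In particular, for $\lambda\le1$,

$$D\bar u_\lambda=A_\lambda+\nu\Delta\bar u_\lambda,\qquad \|A_\lambda\|_{p/2}\le C\lambda^{2\sigma-1},\tag{18}$$

with $A_\lambda=\bar f_\lambda+\int\{\nabla g_\lambda\,\delta_zP+(\nabla g_\lambda\cdot\delta_zu)\,\delta_zu\}\,dz$.

The next estimate controls the viscous terms at every scale, however small. If $p=n+1$, $n>2$ and $\zeta<n-1$, then

$$\nu\|u_\lambda\|_n^n\le C\lambda^{\zeta+1},\qquad \nu S_n(y)\le C|y|^{\zeta+1}.\tag{19}$$

To see this, put $b=u_\lambda$ and $\mathcal I=\langle|b|^{n-2}|\nabla b|^2\rangle$. Multiplying $Db=A_\lambda-A_{2\lambda}+\nu\Delta b$ by $|b|^{n-2}b$ and averaging gives

$$\nu\mathcal I\le\|b\|_p^{n-1}\|A_\lambda-A_{2\lambda}\|_{p/2}\le C\lambda^{\zeta-1}.$$

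The spectrum of $b$ lies in an annulus, so $\|\nabla\Delta^{-1}b\|_n\le C\lambda\|b\|_n$. As in [15], integration by parts and Hölder's inequality then give

$$\|b\|_n^n=-\langle\nabla(|b|^{n-2}b):\nabla\Delta^{-1}b\rangle\le C\lambda\,\mathcal I^{1/2}\|b\|_n^{n/2}.$$

This proves the first part of (19). The second follows by summing $\min(1,|y|/\lambda)\|u_\lambda\|_n$, because $(\zeta+1)/n<1$.

We turn to the energy balance. The difference $v=\delta_yu(x)$ obeys

$$Dv+v\cdot\nabla_yv=-\nabla\delta_yP+\nu\Delta v+\delta_yf ,$$

where derivatives without a subscript act on $x$. Multiply by $v$, use the identity

$$\nu|\nabla v|^2=\varepsilon(x)+\varepsilon(x+y)-\nu(\Delta_y-\nabla\cdot\nabla_y)|v|^2,$$

and integrate against $K_r(y)$. The result is the local Kármán-Howarth-Monin equation [8,9],

$$\varepsilon+K_r*\varepsilon=\Pi_r+\nu\Lambda_r+[v\cdot\delta_yf]_r+\nabla\cdot j_r-(D-\nu\Delta)k_r ,\tag{20}$$

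with

$$k_r=\tfrac12[\,|v|^2]_r,\qquad \Pi_r=\tfrac12\int\nabla K_r\cdot v\,|v|^2dy,\qquad \Lambda_r=\int\Delta K_r\,|v|^2dy,$$

$$j_r=\nu\int\nabla K_r\,|v|^2dy-[v\,\delta_yP]_r .$$

Take $\lambda\le\rho\le1$ and set $X=K_\rho*k_\lambda$, the energy at scale $\lambda$ in a region of size $\rho$. Convolve (20), for $r=\lambda$, with $K_\rho$. Apply (17), move the remaining $x$-derivatives onto $K_\rho$, and discard the positive term $K_\rho*K_\lambda*\varepsilon$. By (12),

$$DX+K_\rho*\varepsilon\le C\mathcal R,\qquad \mathcal R=\lambda^{-1}\{|v|Q\}+\nu\lambda^{-2}X,\tag{21}$$

$$Q=|v|^2+|\delta_yP|+\lambda|\delta_yf|+(\lambda/\rho)\,|v|\,|\delta_zu(x)| .$$

Here braces denote the average with weight $K_\rho(z)K_\lambda(y)$, with all $y$-differences taken at the point $x+z$. In this notation $X=\frac12\{|v|^2\}$. The pressure now appears without a gradient, and the sweeping velocity only inside $D$.

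If $\Psi$ is any real power of $K_\rho*h$ with $h\ge0$, it changes by a bounded factor over a distance $\rho$. Therefore $\Psi\le CK_\rho*\Psi$, and so $\langle\varepsilon\Psi\rangle\le C\langle\Psi\,K_\rho*\varepsilon\rangle$. Multiply (21) by $X^{t/2}$ and average. The first term is a material derivative and drops out, leaving

$$\langle\varepsilon X^{t/2}\rangle\le C\langle X^{t/2}\mathcal R\rangle,\qquad t>-1 .\tag{22}$$

For $t<0$, one first adds a positive constant to $X$ and then lets it tend to zero.

We can now prove (I). Take $p=n+1=q+3$. From (7), (16), (19) and $(\lambda/\rho)\rho^\sigma\le\lambda^\sigma$,

$$\|\{|v|Q\}\|_{p/3}\le C\lambda^{3\sigma},\qquad \|X\|_{p/2}\le C\lambda^{2\sigma},\qquad \nu\langle X^{n/2}\rangle\le C\lambda^{\zeta+1}.$$

Since $|u_\lambda|^2\le Ck_\lambda$, Eq. (22) with $t=q$ and Hölder's inequality give

$$\langle\varepsilon\,(M^2_\rho u_\lambda)^q\rangle\le C\lambda^{\zeta-1},\qquad q>0 .\tag{23}$$

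For $q\ge1$ we also use the weight $\Psi=K_\rho*|b|^q$, again with $b=u_\lambda$. From (21) and $\langle D(X\Psi)\rangle=0$,

$$\langle\varepsilon\Psi\rangle\le C\langle\Psi\mathcal R\rangle+C\langle X|D\Psi|\rangle ,$$

and from (17),

$$|D\Psi|\le qK_\rho*\big(|b|^{q-1}|A_\lambda-A_{2\lambda}+\nu\Delta b|\big)+\frac C\rho\int K_\rho(z)\,|\delta_zu|\,|b(x+z)|^q\,dz .$$

In the terms without $\nu$, estimate each velocity factor in $L^p$ and each of $X$, $Q$, $A$ in $L^{p/2}$. As $\rho^{\sigma-1}\le\lambda^{\sigma-1}$, these terms are at most $C\lambda^{p\sigma-1}$. The terms with $\nu$ are at most $C\nu\lambda^{-2}\|X\|_{n/2}\|b\|_n^q$, which has the same bound by (19). Thus

$$\langle\varepsilon\,(M^q_\rho u_\lambda)^q\rangle\le C\lambda^{\zeta-1},\qquad q\ge1 .\tag{24}$$

It remains to sum the shells. For $q\ge1$, take the $\varepsilon$-weighted $L^q$ norm of (14) with $a=q$. Because $0<\zeta-1<q$, the sum $\sum_\lambda\min(1,R/\lambda)\lambda^{(\zeta-1)/q}$ is at most $CR^{(\zeta-1)/q}$. Therefore

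$$\langle\varepsilon\,K_\rho*\Phi_R\rangle\le CR^{\zeta-1},\qquad 0\le\rho\le1,\tag{25}$$

which contains (8).

For $0<q\le1$, choose $a\ge2$ with $q(\frac32-\frac3a)<\zeta-1$. Combine (14) with $\rho=0$, (15) with $m=2$, and (23). Since the $q$th power is subadditive,

$$\langle\varepsilon\,W_a^q(R)\rangle\le C\sum_{\lambda\le R}\Big(\frac R\lambda\Big)^{q(3/2-3/a)}\lambda^{\zeta-1}+C\sum_{\lambda>R}\Big(\frac R\lambda\Big)^q\lambda^{\zeta-1}\le CR^{\zeta_{3+q}-1}.\tag{26}$$

As $W_q\le W_a$, the proof of (I) is complete.

The lower bound comes from continuing (26) to negative order. We claim that under the hypotheses of (II), for all sufficiently small $s>0$,

$$\langle\varepsilon\,W_2^{-s}(R)\rangle\le CR^{\zeta_{3-s}-1},\qquad \nu^\gamma\le R\le1 .\tag{27}$$

Use (22) with $t=-s$ and $\lambda=\rho=R$. The triangle inequality and (12) give $X\le CW_2^2$, so it suffices to bound $\langle X^{-s/2}\mathcal R\rangle$. Put $m=3-s$, $\sigma=\zeta_m/m$ and $a=2m/(2-s)$, so that $\frac s2+\frac{1-s}a+\frac2a=1$. Hölder's inequality inside the braces gives

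$$\{|v|Q\}\le(2X)^{s/2}\,\{|v|^a\}^{(1-s)/a}\,\{Q^{a/2}\}^{2/a}.$$

The singular factor $X^{-s/2}$ therefore cancels, and

$$\langle X^{-s/2}\{|v|Q\}\rangle\le C\,\big\|\{|v|^a\}^{1/a}\big\|_m^{1-s}\,\big\|\{Q^{a/2}\}^{2/a}\big\|_{m/2}.$$

The local averages here are of order $a>3$, yet they are controlled by $S_m$. Indeed $3/m-3/a=3s/(2m)$, which is less than $\sigma$ for small $s$. By (14)–(16),

$$\big\|\{|v|^a\}^{1/a}\big\|_m+\|W_a(R)\|_m\le C\sum_{\lambda\le R}\Big(\frac R\lambda\Big)^{3s/(2m)}\lambda^\sigma+C\sum_{\lambda>R}\frac R\lambda\,\lambda^\sigma\le CR^\sigma .$$

This bounds the first and last terms of $Q$ by $CR^{2\sigma}$ in the required norm. For the pressure term, the same argument applies with $(m/2,a/2)$ in place of $(m,a)$. Both $3s/(2m)$ and $\sigma$ are then doubled, and the result is again $CR^{2\sigma}$. The force contributes at most $2R\|f\|_{a/2}\le2R^{2\sigma}$. Altogether,

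$$\langle X^{-s/2}\mathcal R\rangle\le CR^{\zeta_m-1}\big(1+\nu R^{-1-\sigma}\big).$$

Since $\sigma\to1/3$ as $s\to0$, and $1/\gamma>4/3$, we have $\nu\le R^{1+\sigma}$ for small $s$. This proves (27).

To deduce (II), fix $a_0>2$ with $\frac32-\frac3{a_0}<\zeta_3'$. Given $\alpha'>0$, choose $s$ so small that (27) holds, that (26) holds with $(q,a)=(s,a_0)$, and that $|\zeta_{3\pm s}-1\mp s\zeta_3'|\le s\alpha'/2$. Chebyshev's inequality then shows that

$$R^{\zeta_3'+\alpha'}\le W_2\le W_{a_0}\le R^{\zeta_3'-\alpha'}$$

outside an event that contributes at most $CR^{s\alpha'/2}$ to $\langle\varepsilon\rangle$.

For $0<q\le2$, Hölder's inequality gives $W_q\le W_2\le W_q^\theta W_{a_0}^{1-\theta}$, where $\frac12=\frac\theta q+\frac{1-\theta}{a_0}$. The choice $\alpha'=\theta\alpha/2$ yields (9). Once $CR^\beta\le\varepsilon_0/2$, at least half of the dissipation occurs where $W_q\ge R^{\zeta_3'+\alpha}$, and (10) follows. For $q>2$ it follows from $W_q\ge W_2$.

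To prove (III), return to $p=q+3$, $\zeta=\zeta_p$ and $\sigma=\zeta/p$, now with $q\ge2$. Let $w=\delta_yu$ and $\tilde w=\delta_y\bar u_r$, and approximate $\Phi_R$ by $\Psi=[\,|\tilde w|^q]_R$. Each of

$$|u-\bar u_r|,\qquad r|\nabla\bar u_r|,\qquad r^2|\Delta\bar u_r|,\qquad \Big(\int K_r(z)\,|\bar u_r(x+z)-u(x)|^q\,dz\Big)^{1/q}$$

is at most $CW_q(r)$. Let $e$ be the sum of the values of $W_q(r)$ at $x$ and at $x+y$, and put $Z=[\,e\,(|w|+e)^{q-1}]_R$. Then

$$|\Psi-\Phi_R|+|K_r*\Psi-\Phi_R|+r|\nabla\Psi|+r^2|\Delta\Psi|\le CZ,\qquad \|Z\|_{p/q}\le Cr^\sigma R^{(q-1)\sigma}.\tag{28}$$

By (18), $D\tilde w+w\cdot\nabla_y\tilde w=\delta_y(A_r+\nu\Delta\bar u_r)$. The second term is large, because small eddies at $x+y$ are swept past $x$ with velocity $w$. However, $w\cdot\nabla_y|\tilde w|^q$ is a divergence in $y$, and the derivative can be moved onto $K_R$. Hence

$$|D\Psi|\le C\nu r^{-2}Z+CY,\qquad Y=\big[\,|\tilde w|^{q-1}|\delta_yA_r|+|w|\,|\tilde w|^q/R\,\big]_R ,$$

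with $\|Y\|_{p/(q+1)}\le Cr^{2\sigma-1}R^{(q-1)\sigma}$.

Multiply (20) by $\Psi$, average, and integrate by parts in the last two terms. Using (28),

$$\begin{aligned}\big|2E_n-\langle(\Pi_r+\nu\Lambda_r)\Phi_R\rangle\big|\le{}& C\big\langle(\varepsilon+\nu k_r/r^2)Z\big\rangle+\frac Cr\big\langle[\,|v|^3+|v||\delta_yP|\,]_r\,Z\big\rangle\\&+C\langle k_rY\rangle+\big\langle[\,|v||\delta_yf|\,]_r\,\Psi\big\rangle .\end{aligned}\tag{29}$$

By Hölder's inequality, the second and third terms are at most $Cr^{4\sigma-1}R^{(q-1)\sigma}$, which is the right side of (11). The fourth is at most $Cr^\sigma R^{q\sigma}$, which is smaller because $\sigma\le1/3$.

For the first term, the inequality $\nu|\delta_yu|^2\le|y|^2\int_0^1\varepsilon(x+\tau y)\,d\tau$ gives $\nu k_r/r^2\le C\int_0^1K''_{\tau r}*\varepsilon\,d\tau$. Here $K''\ge cK$ is our kernel with $N-1$ in place of $N$. Also $[e^q]_R\le C(\Phi_r+K_R*\Phi_r)$. Apply Hölder's inequality with the weight $\varepsilon$ or $K''_{\tau r}*\varepsilon$, and then (25) for the kernel $K''$. The first term is thus at most

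$$C\,r^{(\zeta-1)/q}R^{(\zeta-1)(1-1/q)}=CR^{\zeta-1}(r/R)^{(\zeta-1)/q}.$$

This suffices, since $(\zeta-1)/q-(4\sigma-1)=(q-1)(1-3\sigma)/q\ge0$. Finally, in spherical coordinates $\langle(\Pi_r+\nu\Lambda_r)\Phi_R\rangle$ equals $-3/2$ times the integral in (11). This proves (III).

We now return to the viscous scale. Suppose that the hypotheses of (I) and (II) hold, including $\bar\varepsilon\ge\varepsilon_0$, and that $S_2$ and $S_n$ are comparable to their power laws for $\nu^\gamma\le R\le R_0$. Inserting (8) and (10) in (4) gives, in that range and for any $\alpha>0$,

$$c\,R^{x_n}\le\frac{\eta_n(R)}{\eta_2}\le C\,R^{\tilde x_n-\alpha},\qquad \tilde x_n=\frac{\zeta_n-\zeta_2-(n-2)\zeta_3'}{2-\zeta_2}.\tag{30}$$

As $n\to2$, both $x_n$ and $\tilde x_n$ equal $(n-2)(\zeta_2'-\zeta_3')/(2-\zeta_2)+o(n-2)$. The prediction (5) is therefore exact to first order in $n-2$.

Moreover, unless $\zeta_p$ is linear on $[2,3]$, concavity gives

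$$\frac{\zeta_n-\zeta_2}{n-2}\ge\zeta_3-\zeta_2>\zeta_3',\qquad 2<n\le3 .$$

Then $\tilde x_n>0$, and $\eta_n(R)/\eta_2$ vanishes at least as a power of $R/L$. *An $R$-independent viscous scale is thus incompatible with the Navier-Stokes equations in such a flow.* The alternative $E_n\sim\bar\varepsilon S_n/S_2$ of [6] fails at these orders, and at $n=4$ as well if $\zeta_4-\zeta_2>2\zeta_3'$.

For orientation we use the She-Leveque formula $\zeta_p=p/9+2-2(2/3)^{p/3}$ [16]. It gives $\tilde x_3=0.010$ and $x_3=0.019$, and $\tilde x_n$ changes sign just above $n=4$. It meets the conditions on the exponents in (I) for all $n>2$, and those in (III) for $4\le n\le10$.

At these higher orders, (III) reduces the question to the inertial range. Let $\nu\to0$ at fixed $r$ and $R$. The viscous term in (11) is at most $C\nu r^{2\sigma-2}R^{q\sigma}$ and disappears. What remains is $\mathcal T_n(r,R)=\lim\frac12\langle\Pi_r\Phi_R\rangle$, a correlation of $n+1$ velocity differences. The theory of [4,5] starts from the assumption that such correlations are homogeneous functions of the separations. We need this for $\mathcal T_n$ alone, and can allow corrections:

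$$\mathcal T_n(r,R)=R^{\zeta_{n+1}-1}\big[\psi(r/R)+O(R^\omega)\big]\quad\text{uniformly in }r\le R,\qquad \omega>(n-2)\zeta_3'+1-\zeta_{n+1}.\tag{31}$$

Nothing is assumed about the function $\psi$. By (11), in the limit $\nu\to0$,

$$\big|\psi(\kappa)-R^{1-\zeta_{n+1}}E_n(R)\big|\le C\kappa^{4\sigma-1}+CR^\omega .$$

Letting $R\to0$ shows that $\psi(\kappa)$ has a limit $\psi_0\ge0$ as $\kappa\to0$. Letting $\kappa\to0$ then gives

$$E_n(R)=R^{\zeta_{n+1}-1}\big[\psi_0+O(R^\omega)\big].\tag{32}$$

If $\psi_0$ were zero, (32) would contradict (10) for small $\alpha$. Hence $\psi_0>0$, and (5) holds with exactly the exponent $x_n$. The statement $\psi(\kappa)\to\psi_0>0$ is itself the fusion rule for the energy flux, obtained here as a consequence. With the She-Leveque exponents, the thresholds for $\omega$ at $n=4,6,8$ are about $0.045$, $0.16$ and $0.34$.

These results have definite limits. The smoothness of the flow, the scaling of the structure functions and, where used, the non-vanishing of $\bar\varepsilon$ are inputs which we have not derived. For $n\ge4$ the equality in (5) rests on (31); without it we have only (8), (11) and (30). The statements concern full vector differences with a smeared large separation, rather than the one-dimensional surrogates of hot-wire measurements.

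In summary, the predicted scaling of the dissipative correlations holds as an upper bound at all orders and Reynolds numbers. The dependence of the viscous scale on $R$, for which [5] found experimental evidence, follows from the equations of motion in any flow with $\zeta_3=1$, non-vanishing dissipation and exponents that are curved between the second and third orders. Equation (11) also allows $E_n$ to be determined from inertial range separations, so that further tests need not resolve the viscous scales.
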